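\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\I{\mathcal I}
\newcommand\e{\mathrm e}
\newcommand\D{\mathbf D}
\newcommand\W{\mathbf W}
\newcommand\h{\mathfrak h}
\newcommand\eps{\varepsilon}
\newcommand\CL{\Xi^{\mathrm{CL}}_{\I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Exponential decay of eigenfunction correlations in the region of complete localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
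\maketitle

\begin{abstract}
Germinet and Klein characterized the region of complete localization by the sub-exponential decay of expected eigenfunction correlations. We prove that the decay is exponential, in the whole region, whenever the Wegner estimate is stable under conditioning of the independent coupling constants. For H\"older continuous couplings this stability is automatic in monotone models, which include Anderson-type and Landau Hamiltonians and acoustic and Maxwell operators. No covering condition or density is needed. We also treat sign-changing potentials, in the continuum below the unperturbed spectrum and on the lattice in the whole region. Exponential bounds on the dynamics, on Fermi projections, and on fractional moments of the resolvent follow.
\end{abstract}

\section{Introduction}

This article concerns the rate of decay that holds wherever a multiscale analysis \cite{FS,DK,GK1} can be performed. These energies form the \emph{region of complete localization} \cite{GK2,GK3}. Germinet and Klein \cite[Theorem 1]{GK3} characterized this region by a bound $C_\zeta\e^{-|x-y|^\zeta}$, for every $\zeta<1$, on the expectation of eigenfunction correlations. They called the property SUDEC (Summable Uniform Decay of Eigenfunction Correlations). We replace their bound by $C\e^{-m|x-y|}$. No faster decay is possible, already for the Anderson model.

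The restriction $\zeta<1$ comes from the probability estimates of the multiscale analysis. On the lattice, Chulaevsky \cite{C2} let $\zeta$ tend to $1$ with the distance. Exponential decay in expectation has mostly been obtained by the fractional moment method \cite{AM,A,ASFH}. The closest result to ours is due to Aizenman, Elgart, Naboko, Schenker and Stolz \cite{AENSS}. It covers the whole multiscale region for continuum Schr\"odinger operators with nonnegative single site potentials, under a covering condition and for couplings with bounded densities. Removing the last two hypotheses is proposed there as a further direction. The covering condition was removed near fluctuation boundaries in \cite{BNSS}. Exponential bounds are also known at large disorder for classes of non-monotone lattice models \cite{ETV,ESS}, at large disorder for the Anderson model by a multiscale diagonalization \cite{I1}, and in one dimension for the Anderson model with singular distributions \cite{GZ}. We know of no earlier exponential bound in the whole region for continuum models without covering or without densities, for classical waves, or for general sign-changing lattice models.

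Our proof has two main steps. The first is deterministic. If a solution fails to decay across a box of side $L$, then either many boxes of a fixed initial scale are bad, or the level sets of the solution produce approximate eigenfunctions with errors $\e^{-t_q}$, where $\sum_qt_q\ge cL$. Those of the same strength have disjoint supports, so the van den Berg--Kesten--Reimer inequality \cite{BK,R} applies to them. Those of different strengths may be nested, and then independence in space is of no use. The second step deals with this. A resonance of strength $t$ is decided by about the first $t$ digits of the couplings, and much stronger resonances are paid for by later digits. Hence the probabilities multiply over all strengths. For lattice models we also give a separate short argument, based on a reverse H\"older inequality.

Several ingredients have precedents. Our bookkeeping of level sets is the elder rule of persistent homology \cite{EH}. Fresh randomness is used at every scale in \cite{I2}, in a different way. Small value estimates for determinants were used for non-monotone models in \cite{B,ESS}. The passage from one energy to an interval follows \cite{ETV,C1}.

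We do not obtain the exponential bound under the abstract hypotheses of \cite{GK3} alone. We need independent couplings, and Bernoulli couplings are not covered. For a non-monotone model in the continuum, the stability of the Wegner estimate remains a condition to be checked.

Section~\ref{secops} describes the operators and Section~\ref{secthm} states the results. The main estimate is formulated in Section~\ref{secloc} and proved in Section~\ref{secmain}. Stability of the Wegner estimate is established in Section~\ref{secweg}. Sections~\ref{secsudec} and~\ref{secfermi} derive the decay of correlations, Fermi projections and resolvents.

{\sf Notation:} $|x|$ is the sup norm and $\scal x=(1+\sum_kx_k^2)^{1/2}$. The cube of side $L$ centered at $x$ is $\Lambda_L(x)$, with characteristic function $\chi_{x,L}$, and $\chi_x=\chi_{x,1}$. On the lattice cubes are half open, so that they tile. The Hilbert--Schmidt norm is $\norm{\cdot}_2$. The letters $C,c$ denote positive constants, which may change from line to line and may depend on the model and on a compact energy interval.

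\section{Random operators and the region of complete localization}\label{secops}

The couplings $\omega=(\omega_i)_{i\in\Z^d}\in\Omega=[0,1]^{\Z^d}$ are independent with common law $\nu$. We call $\nu$ \emph{H\"older continuous} if $\nu([t,t+\eta])\le C\eta^\alpha$ for some $\alpha>0$ and all $t,\eta$.

In the continuum we consider generalized Schr\"odinger operators on $\mathrm L^2(\R^d;\mathbb C^n)$,
\[
H_\omega=N_\omega^{-1/2}(\D^*A_\omega\D+V_\omega)N_\omega^{-1/2},\qquad
\D=\sum_{k=1}^dD_k(-i\partial_k-\mathbf a_k).
\]
The $D_k$ are constant matrices and $\mathbf a$ is a nonrandom vector potential. The coefficients $A_\omega,N_\omega,V_\omega$ are bounded Hermitian matrix functions with $A_\omega,N_\omega\ge c$. Their values at $x$ involve only the $\omega_i$ with $|i-x|\le\varrho$. As elements of $\mathrm L^\infty$ they are $C^2$ in each $\omega_i$. All bounds, including those on the derivatives, are uniform on $\Omega$. We always write $\psi=N_\omega^{1/2}\phi$. Then $H_\omega-z$ has the form
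\[
\h_{\omega,z}(\phi',\phi)=\scal{\D\phi',A_\omega\D\phi}+\scal{\phi',(V_\omega-zN_\omega)\phi}.
\]
We set $\norm\phi_\D^2=\norm\phi^2+\norm{\D\phi}^2$.

For $\Lambda=\Lambda_L(x)$, with $x\in\Z^d$ and $L\in2\N$, the operator $H_{\omega,\Lambda}$ is given by the same form on $\Lambda$. Its form domain $\mathcal Q_\Lambda$ is nonrandom and corresponds to Dirichlet, Neumann or (magnetic) periodic boundary conditions. Its resolvent is $R_{\omega,\Lambda}(z)$, and $\Gamma_\Lambda$ is the characteristic function of the belt $\overline\Lambda_{L-1}(x)\setminus\Lambda_{L-3}(x)$. (One may restrict $L$ to multiples of a fixed number, or alter the coefficients near $\partial\Lambda$ and move the belt inward, as is done for Landau Hamiltonians \cite{GKS}. This changes only numerical constants below.)

On the lattice, $H_\omega$ is a Hermitian matrix on $\ell^2(\Z^d;\mathbb C^n)$ with $H_\omega(x,y)=0$ for $|x-y|>1$. Its entries depend on $\omega$ as the coefficients above do. Here $H_{\omega,\Lambda}$ is the restriction to $\Lambda$, the belt consists of the sites with a neighbor outside $\Lambda$, $\phi=\psi$, and $\norm\cdot_\D=\norm\cdot$.

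\emph{Throughout, $H_\omega$ is $\Z^d$-ergodic and satisfies the hypotheses of \cite[Section 2]{GK3} in an open interval $\I$.} We take the eigenvalue counting bound in its deterministic form, as holds in the usual examples. Thus for each compact $J\subset\I$ there are $b,\theta>0$ such that, for all large $L$,
\begin{gather}
\tr\chi_J(H_{\omega,\Lambda})\le CL^d\qquad(\omega\in\Omega),\tag{NE}\\
\P\{\dist(E,\sigma(H_{\omega,\Lambda}))\le\eta\}\le CL^b\eta^\theta\qquad(E\in J,\ \eta>0).\tag{W}
\end{gather}

We say that the Wegner estimate is \emph{stable} if, for each compact $J\subset\I$, there are $a,b,\theta>0$ such that
\begin{equation}
\Bigl(\bigotimes_i\nu_i\Bigr)\{\dist(E,\sigma(H_{\omega,\Lambda}))\le\eta\}\le C\beta^aL^b\eta^\theta\tag{SW}
\end{equation}
for all $E\in J$, $\eta>0$, large $L$, $\beta\ge1$, and all probability measures $\nu_i\le\beta\nu$. The case $\beta=1$ is (W).

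The box $\Lambda=\Lambda_L(x)$ is \emph{$(m,E)$-regular} if $E\notin\sigma(H_{\omega,\Lambda})$ and $\norm{\Gamma_\Lambda R_{\omega,\Lambda}(E)\chi_{x,L/3}}\le\e^{-mL/2}$. The region of complete localization $\CL$ is the open set of energies in $\I$ near which the conclusions of the bootstrap multiscale analysis hold \cite[Section 2]{GK3}. We need only one consequence of that definition. Every point of $\CL$ has a neighborhood $I_0$ with the following property: for some $m_0>0$ and arbitrarily large $\ell\in2\N$,
\begin{equation}\label{init}
\P\{\Lambda_{3\ell}(x)\text{ is not $(m_0,E)$-regular}\}\le\e^{-\sqrt\ell/2}\qquad(E\in I_0,\ x\in\Z^d).
\end{equation}
Indeed, by independence and covariance, the square of the left side is at most the probability that two distant boxes both fail to be regular. That probability is at most $\e^{-\sqrt{3\ell}}$ at the scales of the definition, taken with $\zeta=\frac12$.

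Fix $\kappa>d/2$, let $T_x$ be multiplication by $\scal{\cdot-x}^\kappa$, and let $T=T_0$. Let $P_\omega(B)=\chi_B(H_\omega)$ and $\mu_\omega(B)=\norm{T^{-1}P_\omega(B)}_2^2$. Let $\mathbf P_\omega(\lambda)$ be the generalized eigenprojection of \cite[Section 2]{GK3}, that is, the density of $P_\omega$ with respect to $\mu_\omega$. As in \cite{GK3}, set
\[
\W_{\lambda,\omega}(x)=\sup\Bigl\{\frac{\norm{\chi_x\psi}}{\norm{T_x^{-1}\psi}}:\ 0\ne\psi\in\operatorname{Ran}\mathbf P_\omega(\lambda)\Bigr\}\le C,
\]
with $\sup\emptyset=0$. The eigenfunction correlation in an interval $I$ is
\[
\mathcal C_{I,\omega}(x,y)=\norm{\W_{\lambda,\omega}(x)\W_{\lambda,\omega}(y)}_{\mathrm L^\infty(I,\mathrm d\mu_\omega(\lambda))}.
\]

\section{Theorems and corollaries}\label{secthm}

We single out three classes of models. Write $\partial_i=\partial/\partial\omega_i$.

\begin{itemize}
\item[(M)] \emph{Monotone models.} With a fixed choice of sign,
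\[
0\le\pm\partial_i\h_{\omega',E}\le C\,(\pm\partial_i\h_{\omega,E})
\]
as quadratic forms on every box, for all $i,\omega,\omega'$, locally uniformly in $E\in\I$.
\item[(B)] \emph{Sign-changing potentials below the unperturbed spectrum.} Here $H_\omega=H_0+\sum_i(\omega_i-t_0)u(\cdot-i)$, with $H_0$ nonrandom, $t_0\in\R$, and $u$ real, bounded and compactly supported. The interval $\I$ lies below the spectra of the finite volume restrictions of $H_0$.
\item[(L)] \emph{Polynomial lattice models.} $H_\omega$ acts on the lattice and its entries are polynomials in the couplings.
\end{itemize}

Class (M) contains $(-i\nabla-\mathbf a)^2+V_{\rm per}+\sum_i\omega_iu(\cdot-i)$ for every bounded $u\ge0$ with compact support, however small. Thus it contains the Anderson-type and Landau Hamiltonians, for which (W) with H\"older continuous $\nu$ is proved in \cite{CHK}. It also contains the acoustic and Maxwell operators of \cite{FK,KK} at positive energies. There $N_\omega$ and $A_\omega^{-1}$ are scalar, affine and nondecreasing in $\omega$. Class (L) contains all lattice alloy-type models with finitely supported $u$ of arbitrary sign, as well as models with random hopping.

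\begin{theorem}\label{main}
Suppose that either
\begin{itemize}
\item[\rm(i)] $\nu$ is H\"older continuous and the model is in one of the classes {\rm(M)}, {\rm(B)}, {\rm(L)}; or
\item[\rm(ii)] the Wegner estimate is stable.
\end{itemize}
Let $I$ be a bounded open interval with $\bar I\subset\I$. If $\bar I\subset\CL$, there are $m>0$ and $C<\infty$ such that
\begin{equation}\label{sudec}
\E\Bigl\{\norm{\W_{\lambda,\omega}(x)\W_{\lambda,\omega}(y)}_{\mathrm L^\infty(I,\mathrm d\mu_\omega(\lambda))}\Bigr\}\le C\e^{-m|x-y|}\qquad(x,y\in\Z^d).
\end{equation}
Conversely, \eqref{sudec} implies $I\subset\CL$.
\end{theorem}

The converse is contained in \cite[Theorem 1]{GK3}. The new statement is \eqref{sudec}.

\begin{remark}
The exponential rate is optimal. Take the Anderson model on $\Z^d$, with $\bar I\subset\CL$ and $I$ meeting the spectrum. With positive probability there is a normalized eigenfunction $\psi$ with eigenvalue in $I$ and $|\psi(0)|\ge c$. The eigenvalue equation at $x+e_1$ gives a site $x'$ with $x'_1>x_1$, $|x'-x|\le2$ and $|\psi(x')|\ge C^{-1}|\psi(x)|$. Iterating, and using $\W_{\lambda,\omega}(y)\ge|\psi(y)|$, we get $\sum_{r\le|y|\le2r}\E\,\mathcal C_{I,\omega}(0,y)\ge cC^{-r}$ for all $r\in\N$.
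\end{remark}

Classes (M) and (B) are special cases of (ii). This follows from a criterion that also applies to nonlinear dependence on the couplings.

\begin{theorem}\label{weg}
Consider the following condition.
\begin{itemize}
\item[\rm(G)] For each compact $J\subset\I$ there is $b'$ such that, for all large $L$ and all $\omega\in\Omega$, every eigenvalue $\lambda\in J$ of $H_{\omega,\Lambda}$ has a normalized eigenfunction $\psi$ with $\max_i|(\partial_i\h_{\omega,\lambda})(\phi,\phi)|\ge L^{-b'}$.
\end{itemize}
If $\nu$ is H\"older continuous, then {\rm(G)} implies {\rm(SW)}. Models in the classes {\rm(M)} and {\rm(B)} satisfy {\rm(G)}.
\end{theorem}

In the next two statements we assume (i) or (ii), and $I$ is a bounded open interval with $\bar I\subset\CL$.

\begin{corollary}\label{cor}
For some $m>0$,
\begin{equation}\label{dyn}
\E\Bigl\{\sup_{|f|\le1}\norm{\chi_xf(H_\omega)P_\omega(I)\chi_y}_2^2\Bigr\}\le C\e^{-m|x-y|},
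\end{equation}
the supremum being over Borel functions. Moreover, for each $\eps>0$ there is $m_\eps>0$ such that, almost surely, any two eigenfunctions $\psi_1,\psi_2$ with the same eigenvalue in $I$ satisfy
\begin{equation}\label{as}
\norm{\chi_x\psi_1}\,\norm{\chi_y\psi_2}\le C_{\omega,\eps}\norm{T^{-1}\psi_1}\,\norm{T^{-1}\psi_2}\,\scal y^{2\kappa+\eps}\e^{-m_\eps|x-y|}.
\end{equation}
\end{corollary}

The bound \eqref{as} combines the polynomial prefactor of \cite[Corollary 3]{GK3} with the exponential rate of \cite[Theorem 2]{GK3}, whose prefactor is superpolynomial.

\begin{theorem}\label{fermi}
Let $P_\omega^{(E)}=P_\omega(]-\infty,E])$. There are $m,s,\eta_0>0$ such that
\begin{gather}
\E\Bigl\{\sup_{E\in I}\norm{\chi_xP_\omega^{(E)}\chi_y}\Bigr\}\le C\e^{-m|x-y|},\label{ferm}\\
\sup_{E\in I,\ 0<|\eta|\le\eta_0}\E\bigl\{\norm{\chi_x(H_\omega-E-i\eta)^{-1}\chi_y}^s\bigr\}\le C\e^{-m|x-y|}.\label{fm}
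\end{gather}
If $\tr\chi_xP_\omega^{(E)}\chi_x$ is uniformly bounded for $E\in I$, as it is for Schr\"odinger and lattice operators, then \eqref{ferm} also holds with $\norm\cdot_2^2$ in place of $\norm\cdot$.
\end{theorem}

\section{Local solutions}\label{secloc}

A \emph{$z$-solution} in an open set is a square integrable weak solution of $(H_\omega-z)\psi=0$ there, with $\D\phi$ locally square integrable. On the lattice we impose the equation at the sites all of whose neighbors lie in the set. All the decay estimates above will follow from the next statement.

\begin{proposition}\label{key}
Assume {\rm(i)} or {\rm(ii)}, and let $J\subset\CL$ be compact. There are $c,\eta_0>0$ with the following property. Let $\operatorname{Re}z\in J$, $|\operatorname{Im}z|\le\eta_0$, $x\in\Z^d$, and let $L$ be large. Then, outside an event of probability at most $\e^{-cL}$, every $z$-solution in $\Lambda_L(x)$ satisfies
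\[
\norm{\chi_x\psi}\le\e^{-cL}\norm{\chi_{x,L}\psi}.
\]
\end{proposition}

We first collect some standard consequences of locality. Set
\[
\delta_{\omega,\Lambda}(E)=\min\{1,\dist(E,\sigma(H_{\omega,\Lambda}))\},
\]
and let $O_r$ denote the closed $r$-neighborhood of a set $O$.

\begin{lemma}\label{local}
Let $E=\operatorname{Re}z$ lie in a compact interval and let $|\operatorname{Im}z|\le1$.
\begin{itemize}
\item[\rm(a)] Let $\psi$ be a $z$-solution in $\Lambda=\Lambda_L(x)$, with $z\notin\sigma(H_{\omega,\Lambda})$ and $L$ large. For $\chi=\chi_x$ or $\chi=\chi_{x,L/3}$,
\[
\norm{\chi\psi}\le C\norm{\Gamma_\Lambda R_{\omega,\Lambda}(\bar z)\chi}\,\norm{(\chi_{x,L}-\chi_{x,L-4})\psi}.
\]
\item[\rm(b)] Let $O$ be compact, and let $(H_\omega-z)\psi=g$ weakly near $O_4$, with $g$ supported in $O$. For every box $\Lambda\supset O_4$ and every $\omega'\in\Omega$ that agrees with $\omega$ on $O_{3+\varrho}\cap\Z^d$,
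\[
\delta_{\omega',\Lambda}(E)\norm{\chi_O\psi}\le C\bigl(\norm{\chi_{O_4\setminus O}\psi}+\norm g\bigr).
\]
\item[\rm(c)] $\delta_{\omega',\Lambda}(E)\le C\bigl(\delta_{\omega,\Lambda}(E)+\norm{\omega-\omega'}_\infty\bigr)$ for all $\omega,\omega'\in\Omega$.
\end{itemize}
The constants do not depend on $O$, $\Lambda$, $\omega$ or $\omega'$.
\end{lemma}

\begin{proof}
Fix a large $c_0$. The norm $\norm\phi_\D$ is comparable to $\norm{(H_{\omega,\Lambda}+c_0)^{1/2}\psi}$, and $|\lambda-z|\ge c(\lambda+c_0)\delta_{\omega,\Lambda}(E)$ for $\lambda$ in the spectrum. Hence the spectral theorem gives
\begin{equation}\label{quasi}
\delta_{\omega,\Lambda}(E)\norm\phi_\D\le C\sup\bigl\{|\h_{\omega,z}(\phi',\phi)|:\ \phi'\in\mathcal Q_\Lambda,\ \norm{\phi'}_\D\le1\bigr\}
\end{equation}
for $\phi\in\mathcal Q_\Lambda$. To get (c), apply this for $\omega'$ to approximate eigenfunctions of $H_{\omega,\Lambda}$ at the point of the spectrum nearest to $E$.

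For a real Lipschitz cutoff $\vartheta$, the commutator $\vartheta'=[\D,\vartheta]$ is a matrix function bounded by $C|\nabla\vartheta|$, and
\begin{equation}\label{comm}
\h_{\omega,z}(\phi',\vartheta\phi)-\h_{\omega,z}(\vartheta\phi',\phi)=\scal{\D\phi',A_\omega\vartheta'\phi}-\scal{\vartheta'\phi',A_\omega\D\phi}.
\end{equation}
If $\psi$ is a solution near the support of $\vartheta$, testing with $\vartheta^2\phi$ gives the interior estimate $\norm{\vartheta\D\phi}\le C\norm{(|\vartheta|+|\nabla\vartheta|)\phi}$.

For (a), let $\vartheta$ drop from $1$ to $0$ in the middle of the belt, and let $\psi'=R_{\omega,\Lambda}(\bar z)\chi g'$. The left side of \eqref{comm} equals $\scal{g',\chi\psi}$. Both $\psi$ and $\psi'$ are solutions in the belt, at $z$ and $\bar z$ respectively. So the right side is at most $C\norm{\Gamma_\Lambda\psi'}\norm{\Gamma_\Lambda\psi}$.

For (b), let $\vartheta=1$ on $O_2$ and $\vartheta=0$ outside $O_3$. The coefficients for $\omega$ and $\omega'$ agree on $O_3$. By \eqref{comm} and the interior estimate,
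\[
|\h_{\omega',z}(\phi',\vartheta\phi)|\le C\norm{\phi'}_\D\bigl(\norm{\chi_{O_4\setminus O}\psi}+\norm g\bigr).
\]
Now apply \eqref{quasi} to $\vartheta\phi$.

On the lattice, (a) and (b) follow directly by applying $H_{\omega,\Lambda}-z$ to $\chi_\Lambda\psi$, and $H_{\omega',\Lambda}-z$ to $\chi_{O_2}\psi$.
\end{proof}

By compactness it suffices to prove Proposition~\ref{key} for $E=\operatorname{Re}z$ in an interval $I_0$ as in \eqref{init}, with $\bar I_0\subset\I$. By covariance we may take $x=0$. Let $\ell$ be one of the scales in \eqref{init}, to be chosen large, and set
\[
M=\lfloor\e^{m_0\ell}\rfloor,\qquad\eta_0=\e^{-2(1+m_0)\ell},\qquad p=\e^{-\sqrt\ell/4}.
\]
Call $\Lambda=\Lambda_{3\ell}(v)$ \emph{good} if it is $(m_0,E)$-regular and $\delta_{\omega,\Lambda}(E)\ge\e^{-\ell}$, and \emph{bad} otherwise. By \eqref{init} and (W), a box is bad with probability at most $p$. In a good box, $\norm{R_{\omega,\Lambda}(\bar z)-R_{\omega,\Lambda}(E)}\le\e^{-2m_0\ell}$ for $|\operatorname{Im}z|\le\eta_0$. So by Lemma~\ref{local}(a) every $z$-solution in a good box satisfies
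\begin{equation}\label{step}
\norm{\chi_{v,\ell}\psi}\le M^{-1}\max_{j\in\Z^d,\ |j|=1}\norm{\chi_{v+\ell j,\ell}\psi}.
\end{equation}

\section{Exponential decay of local solutions}\label{secmain}

\subsection{Level sets}

Two sites of $\Z^d$ are neighbors if $|j-j'|=1$, and connectedness refers to this graph. We write $\partial X$ for the set of sites outside $X$ that have a neighbor in $X$. Fix an integer $K\ge2$ and set $r_k=64\cdot2^kK^{k+1}$ for $k\ge0$.

\begin{lemma}\label{levels}
Let $u\in\N$, $Q=\{j\in\Z^d:|j|\le12u\}$, $Q^\circ=\{j\in\Z^d:|j|<12u\}$, and $S\subset Q^\circ$. Let $F\colon Q\to\{0,-1,-2,\dots\}\cup\{-\infty\}$ satisfy $F(0)\ge-u$. Suppose that every $j\in Q^\circ\setminus S$ with $F(j)>-\infty$ has a neighbor $j^+$ with $F(j^+)>F(j)$.

Then there are an integer $w\ge u$ and a connected set $\gamma\subset Q$, with $0\in\gamma$ and $|\gamma|\le16w$, such that one of the following holds.
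\begin{itemize}
\item[\rm(A)] $|\gamma\cap S|\ge w/(8K)$.
\item[\rm(R)] There are $\Pi\subset\gamma$ and, for $q\in\Pi$, integers $k(q)\ge0$ and nonempty sets $X(q)\subset Q^\circ$ such that
\begin{gather}
\frac w{2K}\le\sum_{q\in\Pi}K^{k(q)}\le w,\label{R1}\\
|j-q|\le r_{k(q)}\quad\text{for all }j\in X(q),\label{R2}\\
\max_{X(q)}F-\max_{\partial X(q)}F\ge\max\{2,K^{k(q)}\},\label{R3}\\
\dist(X(q),X(q'))\ge2\quad\text{if $q\ne q'$ and $k(q)=k(q')$}.\label{R4}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
An \emph{island} is a pair $(h,X)$, where $h$ is an integer with $-2u\le h\le0$ and $X$ is a connected component of $\{F\ge h\}$ that is contained in $Q^\circ$. Different islands may have the same set $X$. For $\gamma\subset Q$ define
\[
w(\gamma)=|\gamma\cap S|+\#\{\text{islands }(h,X):X\cap\gamma\ne\emptyset\}.
\]
For $Y\subset Q$, let $w_Y(\gamma)$ be the same count restricted to the sites and islands contained in $Y$. If the sets $Y_i$ are disjoint, then $\sum_iw_{Y_i}(\gamma)\le w(\gamma)$.

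\emph{Step 1. Any two points of an island $(h,X)$ lie in a connected set $\gamma'\subset X$ with $|\gamma'|\le4w_X(\gamma')$.}

Let $\Theta=|Q|+2$. Join the two points by a path $\pi\subset X$ that minimizes $\sum_{v\in\pi}\Theta^{-F(v)}$. To each $v\in\pi\setminus S$ assign the pair $(F(v)+1,X')$, where $X'$ is the component of $\{F\ge F(v)+1\}$ containing $v^+$. This is an island contained in $X$.

No pair $(h'+1,X')$ is assigned to three vertices. Otherwise, the part of $\pi$ strictly between the first and the third contributes at least $\Theta^{-h'}$ to the sum. It could be replaced by a path in $X'$, which contributes at most $(|Q|+1)\Theta^{-h'-1}<\Theta^{-h'}$.

Let $\gamma'=\pi\cup\{v^+:v\in\pi\setminus S\}$. All the assigned islands meet $\gamma'$, so $|\pi|\le2w_X(\gamma')$. Also $|\gamma'|\le2|\pi|$.

\emph{Step 2. Some connected $\gamma_0\ni0$ satisfies $w(\gamma_0)-|\gamma_0|/16\ge u$.}

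If the component of $0$ in $\{F\ge-2u\}$ lies in $Q^\circ$, then $0$ belongs to an island at each level $-2u,\dots,-u$, and $\gamma_0=\{0\}$ works.

Otherwise add a vertex $\infty$, adjacent to all of $Q\setminus Q^\circ$. Put $F(\infty)=1$, and $v^+=\infty$ for $v\in Q\setminus Q^\circ$. Repeat Step 1 for a minimizing path from $0$ to $\infty$ in $\{F\ge-2u\}$. Let $\pi$ and $\gamma_0$ be the resulting path and set, with $\infty$ deleted. Both are connected in $Q$. An assigned pair is now either an island or the component of $\infty$ at one of the $2u+1$ levels $-2u+1,\dots,1$. Hence
\[
12u<|\pi|\le2w(\gamma_0)+4u+2.
\]
Since $4u+2\le|\pi|/2$, we get $w(\gamma_0)\ge|\pi|/4\ge3u$ and $|\gamma_0|\le2|\pi|\le8w(\gamma_0)$. This proves the claim.

\emph{Step 3. Choice of $\gamma$.}

Let $\gamma$ maximize $w(\gamma)-|\gamma|/16$ among the connected subsets of $Q$ containing $0$, and put $w=w(\gamma)$. By Step 2, $w\ge u$ and $|\gamma|\le16w$. We claim that for every island $(h,X)$,
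\begin{equation}\label{diam}
|j-q|\le8w_X(\gamma)\qquad(q\in X\cap\gamma,\ j\in X).
\end{equation}
Take $\gamma'\ni q,j$ from Step 1. The set $\gamma\cup\gamma'$ is connected, so maximality gives
\[
w_X(\gamma')-w_X(\gamma)\le w(\gamma\cup\gamma')-w(\gamma)\le|\gamma'|/16.
\]
Thus $w_X(\gamma)\ge|\gamma'|/4-|\gamma'|/16\ge|j-q|/8$.

\emph{Step 4. Choice of $\Pi$.}

Suppose that (A) fails. Order $\gamma$ by height $F$, breaking ties arbitrarily. Attribute each island $(h,X)$ that meets $\gamma$ to the highest point of $X\cap\gamma$, and let $t(q)$ be the number of islands attributed to $q$. Then $\sum_qt(q)=w-|\gamma\cap S|$.

If an island is attributed to $q$, so is every island at a higher level that contains $q$. Hence the islands attributed to $q$ are the components of $q$ at the levels $h$ with $F(q)-t(q)<h\le F(q)$. When $t(q)\ge1$, define $k(q)$ by $K^{k(q)}\le t(q)<K^{k(q)+1}$. Let $X(q)$ be the component of $q$ at level $F(q)-K^{k(q)}+1$.

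Suppose that $k(q)=k(q')$ and $q$ is higher than $q'$. The level of $X(q)$ is at least that of $X(q')$. If the two sets were within distance $1$, we would have $X(q)\subset X(q')$. Then $q\in X(q')$, and $X(q')$ would not be attributed to $q'$. This proves \eqref{R4}.

We discard two kinds of points. First we discard the $q\in S$ with $k(q)=0$. Their values $t(q)$ add up to at most $K|\gamma\cap S|\le w/8$. Next we discard the $q$ that violate \eqref{R2}. By \eqref{diam} these have $w_{X(q)}(\gamma)>r_{k(q)}/8$. By \eqref{R4}, at most $8w/r_k$ of them have $k(q)=k$. So their values $t(q)$ add up to at most $\sum_k8wK^{k+1}/r_k=w/4$.

Let $\Pi$ consist of the remaining points with $t(q)\ge1$. Then
\[
w\ge\sum_{q\in\Pi}t(q)\ge w-\frac w{8K}-\frac w8-\frac w4\ge\frac w2,
\]
which gives \eqref{R1}. Finally, $F\le F(q)-K^{k(q)}$ on $\partial X(q)$. This gives \eqref{R3} if $k(q)\ge1$. If $k(q)=0$, then $q\notin S$, and \eqref{R3} follows because $q^+\in X(q)$.
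\end{proof}

\subsection{Proof of Proposition~\ref{key} under (SW)}

We use the van den Berg--Kesten--Reimer inequality in the following form. In a finite product probability space, a set $Y$ of coordinates \emph{forces} an event at a given configuration if every configuration that agrees with it on $Y$ belongs to the event. The probability that events $\mathcal A_1,\dots,\mathcal A_r$ are forced by pairwise disjoint sets is at most the product of their probabilities. For two events this is Reimer's theorem \cite{R}, and the general case follows by induction.

Take $a,b,\theta$ from (SW) for $\bar I_0$, and fix an integer $K\ge\max\{2,24a/\theta\}$. Note that
\begin{equation}\label{small}
\sup_{k\ge0}\frac{\log(6\ell r_k)}{K^k\log M}\longrightarrow0\qquad\text{as }\ell\to\infty.
\end{equation}

\emph{Digits.} For $k\ge0$, let $\mathcal P_k$ be the partition of $[0,1]$ into $M^{K^k}$ intervals of equal length. These partitions are nested. Let $\mathcal F_k$ be the $\sigma$-algebra that records, for each $i$, the interval of $\mathcal P_k$ containing $\omega_i$. Let $\mathcal F_{-1}$ be trivial.

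For $k\ge1$, call the site $i$ \emph{$k$-rare} if the interval of $\mathcal P_{k-1}$ containing $\omega_i$ has $\nu$-measure less than $M^{-2K^{k-1}}$. No site is $0$-rare. Counting intervals, we get
\begin{equation}\label{rare}
\P\{i\text{ is $k$-rare}\}\le M^{-K^{k-1}}.
\end{equation}
If $i$ is not $k$-rare, the conditional law of $\omega_i$ given $\mathcal F_{k-1}$ is at most $M^{2K^{k-1}}\nu$.

\emph{Resonances.} For $q\in\Z^d$ let $B_{q,k}=\Lambda_{6\ell r_k}(\ell q)$. Let $\mathcal A_{q,k}$ be the set of $\omega$ for which some $\omega'\in\Omega$, with all coordinates in the same intervals of $\mathcal P_k$ as those of $\omega$, satisfies
\begin{equation}\label{res}
\delta_{\omega',B_{q,k}}(E)\le M^{-2K^k/5}.
\end{equation}
This event is $\mathcal F_k$-measurable and involves finitely many sites. We regard it as an event in a finite product of copies of $\mathcal P_k$, and ``forcing'' refers to that space.

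For large $\ell$, Lemma~\ref{local}(c) shows that $\delta_{\omega,B_{q,k}}(E)\le M^{-K^k/3}$ on $\mathcal A_{q,k}$. So if $\nu_i\le M^{2K^{k-1}}\nu$ for all $i$, then (SW), the choice of $K$, and \eqref{small} give
\begin{equation}\label{one}
\Bigl(\bigotimes_i\nu_i\Bigr)(\mathcal A_{q,k})\le C(6\ell r_k)^bM^{2aK^{k-1}-\theta K^k/3}\le M^{-\theta K^k/6}.
\end{equation}

Let $\Pi\subset\Z^d$ be finite, let $k\colon\Pi\to\{0,1,\dots\}$, and set $\norm\Pi=\sum_{q\in\Pi}K^{k(q)}$. We define two events.
\begin{itemize}
\item $\mathcal G(\Pi,k)$: for every $l$, the events $\mathcal A_{q,l}$ with $k(q)=l$ are forced by pairwise disjoint sets of sites, none of which contains an $l$-rare site.
\item $\mathcal R(\Pi,k)$: there are distinct sites $i(q)\in B_{q,k(q)}$, $q\in\Pi$, such that $i(q)$ is $k(q)$-rare.
\end{itemize}

\begin{lemma}\label{prob}
For large $\ell$,
\[
\P(\mathcal G(\Pi,k))\le M^{-\theta\norm\Pi/6},\qquad\P(\mathcal R(\Pi,k))\le M^{-\norm\Pi/(2K)}.
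\]
\end{lemma}

\begin{proof}
Let $\mathcal G_l$ be the condition at level $l$ in the definition of $\mathcal G(\Pi,k)$. It is $\mathcal F_l$-measurable. Condition on $\mathcal F_{l-1}$. The couplings remain independent, and the set $Z$ of $l$-rare sites is now fixed. The event that the $\mathcal A_{q,l}$ are forced by disjoint subsets of $Z^c$ does not depend on the coordinates in $Z$. So its probability is unchanged if we give those coordinates the law $\nu$. After this change, \eqref{one} applies to the product measure. Reimer's inequality yields
\[
\P(\mathcal G_l\mid\mathcal F_{l-1})\le\prod_{q:\,k(q)=l}M^{-\theta K^l/6}.
\]
The events $\mathcal G_{l'}$ with $l'<l$ are $\mathcal F_{l-1}$-measurable. Conditioning successively, from the largest level down, proves the first bound.

By independence and \eqref{rare}, the second probability is at most
\[
\prod_{q\in\Pi}(6\ell r_{k(q)})^dM^{-K^{k(q)-1}}.
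\]
Now use \eqref{small}.
\end{proof}

\emph{What a slowly decaying solution implies.} Let $u\in\N$. Suppose that, for some $z$ with $\operatorname{Re}z=E$ and $|\operatorname{Im}z|\le\eta_0$, there is a $z$-solution $\psi$ in $\Lambda_{(24u+1)\ell}(0)$ such that $f(j)=\norm{\chi_{\ell j,\ell}\psi}$ satisfies
\begin{equation}\label{slow}
\max_Qf=1,\qquad f(0)\ge M^{-u}.
\end{equation}
Set $F=\lfloor\log_Mf\rfloor$, and let $S$ be the set of $j\in Q^\circ$ for which $\Lambda_{3\ell}(\ell j)$ is bad. By \eqref{step}, Lemma~\ref{levels} applies.

Suppose that (R) holds. Fix $q\in\Pi$ and write $k=k(q)$. Let $O$ be the union of the closed cells $\overline\Lambda_\ell(\ell j)$ with $j\in X(q)$, and let $Y(q)=O_{3+\varrho}\cap\Z^d$. By \eqref{R2}, both $O_4$ and $Y(q)$ lie in $B_{q,k}$. The set $O_4\setminus O$ is covered by the cells indexed by $\partial X(q)$. By \eqref{R3}, on $\partial X(q)$ we have $f\le M^{-K^k/2}\max_{X(q)}f$. So Lemma~\ref{local}(b) and \eqref{small} give
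\[
\delta_{\omega',B_{q,k}}(E)\le Cr_k^{d/2}M^{-K^k/2}\le M^{-2K^k/5}
\]
for \emph{every} $\omega'\in\Omega$ that agrees with $\omega$ on $Y(q)$. Therefore $Y(q)$ forces $\mathcal A_{q,k}$. By \eqref{R4}, the sets $Y(q)$ with the same $k$ are disjoint once $\ell>2(3+\varrho)$.

Let $\Pi'$ consist of the $q\in\Pi$ for which $Y(q)$ contains no $k(q)$-rare site. Then $\mathcal G(\Pi',k)$ occurs. For each other $q$, choose a $k(q)$-rare site $i(q)\in Y(q)$. A given site is chosen at most once at each level. For each chosen site keep only the $q$ of highest level, and call the resulting set $\Pi''$. Then $\mathcal R(\Pi'',k)$ occurs, and $\norm{\Pi''}\ge\frac12\norm{\Pi\setminus\Pi'}$ because $K\ge2$. By \eqref{R1}, either $\norm{\Pi'}\ge w/(4K)$ or $\norm{\Pi''}\ge w/(8K)$.

\emph{The union bound.} Fix $w$. There are at most $C_d^w$ connected sets $\gamma\ni0$ with $|\gamma|\le16w$. For each of them there are at most $2^{17w}$ pairs $(\Pi,k)$ with $\Pi\subset\gamma$ and $\norm\Pi\le w$. Indeed, such a pair is determined by the numbers $K^{k(q)}\chi_\Pi(q)$, $q\in\gamma$, which are at most $16w$ nonnegative integers with sum at most $w$.

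In case (A), at least $w/(8K4^d)$ points of $\gamma\cap S$ are congruent modulo $4$. The corresponding boxes are independent, and there are at most $2^{16w}$ choices for this subset of $\gamma$.

Consequently \eqref{slow} is impossible outside an event of probability at most
\[
\sum_{w\ge u}(2^{17}C_d)^w\Bigl(p^{\,w/(8K4^d)}+M^{-\theta w/(24K)}+M^{-w/(16K^2)}\Bigr).
\]
Since $K$ does not depend on $\ell$, we can fix $\ell$ so large that this is at most $\e^{-u}$ for all $u\in\N$. Outside that event, every $z$-solution satisfies $f(0)\le M^{-u}\max_Qf$. Taking the largest $u$ with $(24u+1)\ell\le L$ proves the proposition. \qed

\subsection{Proof of Proposition~\ref{key} for polynomial lattice models}

Here $\nu$ is H\"older continuous with exponent $\alpha$, and we use only (W).

\begin{lemma}\label{rh}
Given $r\in\N$, there are $\sigma>0$ and $C_0<\infty$, depending only on $r$ and $\nu$, with the following property. Let $g=P_1/P_2$, where $P_1$ and $P_2\not\equiv0$ are polynomials in $N$ couplings, of degree at most $r$ in each. If $0<s\le\sigma/(2N)$, then for every event $\mathcal E$ depending on these couplings,
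\[
\E\{|g|^s\chi_{\mathcal E}\}\le C_0\,\P(\mathcal E)^{1/2}\,\E|g|^s.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\alpha/(2r)$ and $C_0=\sup_{\zeta\in\mathbb C}\int(1+|t-\zeta|^{-1})^{\alpha/2}\,\mathrm d\nu(t)<\infty$. If $P$ is a polynomial in one variable with roots $\zeta_j$, then
\[
|P(t')|\le|P(t)|\prod_j(1+|t-\zeta_j|^{-1})\qquad(t,t'\in[0,1]).
\]
If the degree is at most $r$, H\"older's inequality gives $\int|P|^{-\sigma}\mathrm d\nu\le C_0|P(t')|^{-\sigma}$. In $N$ variables we apply this to one variable at a time and get $\E|P|^{-\sigma}\le C_0^N\norm P_\infty^{-\sigma}$, where the sup norm is over $[0,1]^N$.

We may assume $\norm{P_1}_\infty=\norm{P_2}_\infty=1$. Then $\E|g|^{\pm\sigma}\le C_0^N$. By Jensen's inequality, $\E|g|^{2s}\le C_0$ and $\E|g|^s\ge(\E|g|^{-s})^{-1}\ge C_0^{-1/2}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $\Lambda=\Lambda_L(0)$ and $\psi=R_{\omega,\Lambda}(z)e$, where $e$ is a standard basis vector at a site of the belt. Each coupling enters a bounded number of rows of $H_\omega$. So by Cramer's rule each component $\psi_\iota(v)$, $1\le\iota\le n$, is a ratio of polynomials of degree at most $r$ in each coupling, with $r$ independent of $L$.

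The event that a given box of side $3\ell$ is bad depends on $N\le C\ell^d$ couplings. Let $s=\sigma/(2N)$, which is at most $\min\{1,\theta/2\}$ for large $\ell$. Set $\tau(v)=\sum_\iota\E|\psi_\iota(v)|^s$. By (W), $\tau(v)\le CL^b$.

Let $\rho=\ell^{d+1}$, and let $v$ be at distance more than $3\rho\ell$ from $\Lambda^c$. If all the boxes $\Lambda_{3\ell}(v+\ell j)$ with $|j|<\rho$ are good, then $\rho$ applications of \eqref{step} give
\[
|\psi_\iota(v)|^s\le M^{-s\rho}\sum_{|v'-v|\le2\rho\ell}\ \sum_{\iota'}|\psi_{\iota'}(v')|^s.
\]
For each of these boxes, we estimate the contribution of the event that it is bad by Lemma~\ref{rh}, conditionally on the other couplings. This yields
\[
\tau(v)\le C(\rho\ell)^dM^{-s\rho}\max_{|v'-v|\le2\rho\ell}\tau(v')+C\rho^dp^{1/2}\tau(v).
\]
Since $M^{s\rho}\ge\e^{c\ell^2}$, we can fix $\ell$ so that both coefficients are at most $\frac14$. Then $\tau(v)\le\frac12\max_{|v'-v|\le2\rho\ell}\tau(v')$. Iterating from $v=0$ and summing over $e$, we obtain
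\[
\E\norm{\chi_0R_{\omega,\Lambda}(z)\Gamma_\Lambda}^s\le\e^{-cL}
\]
for large $L$. Markov's inequality and Lemma~\ref{local}(a) now give the proposition. \qed

\medskip
The remaining classes (M) and (B) are reduced to (SW) by Theorem~\ref{weg}, which we prove next.

\section{Stability of the Wegner estimate}\label{secweg}

\begin{proof}[Proof of Theorem~\ref{weg}]
\emph{{\rm(G)} implies {\rm(SW)}.} Let $J'\subset\I$ be a compact interval with $J$ in its interior. Choose $0\le g\in C_c^\infty(\I)$ with $g>0$ and $g'>0$ on $J'$. Fix all couplings except $t=\omega_i$, and put $B(t)=g(H_{\omega,\Lambda})$.

For large $c_0$, the form $\h_{\omega,-c_0}$ is uniformly coercive on the fixed domain $\mathcal Q_\Lambda$. Hence $(H_{\omega,\Lambda}+c_0)^{-1}$ is $C^2$ in $t$ in operator norm, with bounds independent of $L$. So is $B$, which is a $C_c^\infty$ function of this resolvent. For a normalized eigenfunction $\psi$ with eigenvalue $\lambda$, the Hellmann--Feynman formula reads
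\begin{equation}\label{hf}
\scal{\psi,B'(t)\psi}=g'(\lambda)\,(\partial_i\h_{\omega,\lambda})(\phi,\phi).
\end{equation}

By (NE), $B(t)$ has rank at most $n_L\le CL^d$. Let $\tau_1(t)\ge\tau_2(t)\ge\dots$ be its eigenvalues. The sum $\tau_1+\dots+\tau_k$ is the maximum of $\tr PB(t)$ over projections $P$ of rank $k$. So it is $Ck$-Lipschitz and becomes convex after adding $Ckt^2$. It follows that, for $k\le n_L$, the right derivative $\tau_k'$ exists, is right continuous, and has total variation at most $Cn_L$.

Let $E\in J$ and suppose that $\dist(E,\sigma(H_{\omega,\Lambda}))\le\eta$. We may assume that $\eta$ is so small that the nearest eigenvalue $\lambda$ lies in $J'$. By first order perturbation theory, the right derivatives of those $\tau_k$ that equal $g(\lambda)$ are the eigenvalues of the compression of $B'$ to the corresponding eigenspace. Thus (G) and \eqref{hf} give a site $i$ and an index $k\le n_L$ with
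\begin{equation}\label{slope}
|\tau_k(\omega_i)-g(E)|\le C\eta,\qquad|\tau_k'(\omega_i)|\ge\eps:=cL^{-b'}.
\end{equation}
(We ignore the null event that some coupling equals $1$.)

Split $[0,1[$ into at most $Cn_L/\eps$ intervals on each of which $\tau_k'$ oscillates by at most $\eps/2$. If one of them contains a solution of \eqref{slope}, then $\tau_k$ is monotone on it, with slope at least $\eps/2$ in absolute value. So the solutions in it lie in an interval of length $C\eta/\eps$. For $\nu_i\le\beta\nu$, the set \eqref{slope} therefore has $\nu_i$-measure at most $C\beta(n_L/\eps)(\eta/\eps)^\alpha$. Integrating over the other couplings and summing over $i$ and $k$ gives (SW), with $a=1$ and $\theta=\alpha$.

\emph{{\rm(M)} implies {\rm(G)}.} Let $\psi$ be a normalized eigenfunction of $H_{\omega,\Lambda}$ with eigenvalue $\lambda\in J$. By (W) there is $\omega'\in\Omega$ with $\delta_{\omega',\Lambda}(\lambda)\ge cL^{-b/\theta}$. Consider the nonnegative form $\mathfrak u=\pm\sum_i\partial_i\h_{\omega,\lambda}$. By locality, $\mathfrak u(\phi',\phi')\le C\norm{\phi'}_\D^2$. Integrating (M) along the segment from $\omega$ to $\omega'$ gives
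\[
-C\mathfrak u\le\h_{\omega',\lambda}-\h_{\omega,\lambda}\le C\mathfrak u.
\]
Since $\h_{\omega,\lambda}(\phi',\phi)=0$, it follows that
\[
|\h_{\omega',\lambda}(\phi',\phi)|\le C\norm{\phi'}_\D\,\mathfrak u(\phi,\phi)^{1/2}.
\]
By \eqref{quasi}, $\mathfrak u(\phi,\phi)\ge cL^{-2b/\theta}$. The sum defining $\mathfrak u$ has at most $CL^d$ terms, so (G) holds.

\emph{{\rm(B)} implies {\rm(G)}.} As in \cite{Kl}, we dilate the couplings. For a normalized eigenfunction with eigenvalue $\lambda\in J$,
\[
\sum_i(\omega_i-t_0)(\partial_i\h_{\omega,\lambda})(\phi,\phi)=\lambda-\scal{\psi,H_{0,\Lambda}\psi}\le-c.
\]
So one of the derivatives has absolute value at least $cL^{-d}$.
\end{proof}

\section{Summable Uniform Decay of Eigenfunction Correlations}\label{secsudec}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J\subset\CL$ be a compact interval with $\bar I$ in its interior, and let $\Lambda=\Lambda_L(x)$ with $L$ large. For any $g$, the function $R_{\omega,\Lambda}(E)\Gamma_\Lambda g$ is an $E$-solution in $\Lambda_{L-4}(x)$. So by Proposition~\ref{key},
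\[
\norm{\Gamma_\Lambda R_{\omega,\Lambda}(E)\chi_x}\le\e^{-c(L-4)}\norm{R_{\omega,\Lambda}(E)}
\]
outside an event of exponentially small probability. By (W), $\norm{R_{\omega,\Lambda}(E)}\le\e^{cL/2}$ outside another such event. Hence there is $c_1>0$ such that, with $\eps=\e^{-c_1L}$,
\begin{equation}\label{fixed}
\P\bigl\{\norm{\Gamma_\Lambda R_{\omega,\Lambda}(E)\chi_x}>\eps^5\bigr\}\le\eps^5\qquad(E\in J).
\end{equation}
The norm is taken to be $\infty$ if $E$ is in the spectrum.

By Fubini's theorem and Markov's inequality, outside an event of probability $|J|\eps$ the set of $E\in J$ that satisfy the inequality inside \eqref{fixed} has measure at most $\eps^4$. In that case, let $\lambda\in I$ be at distance at least $\eps$ from $\sigma(H_{\omega,\Lambda})$. There is an $E\in J$ outside this set with $|E-\lambda|\le\eps^4$. The resolvent identity then gives
\begin{equation}\label{allE}
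\norm{\Gamma_\Lambda R_{\omega,\Lambda}(\lambda)\chi_x}\le\eps^5+2\eps^2\le3\eps^2.
\end{equation}

Let $|x-y|$ be large, and choose $L$ between $|x-y|/4$ and $|x-y|/2$. The operators on $\Lambda_L(x)$ and $\Lambda_L(y)$ are independent. Condition on the first, and apply (W) to the second at each of the at most $CL^d$ eigenvalues of the first in $J$. This shows that, with probability at least $1-CL^{d+b}\eps^\theta$, no $\lambda\in I$ is within $\eps$ of both spectra.

Thus, outside an event of probability $C\eps+CL^{d+b}\eps^\theta$, every $\lambda\in I$ satisfies \eqref{allE} at $x$ or at $y$. Suppose it does at $x$. The eigenfunction decay inequality EDI, which is among the hypotheses of \cite{GK3}, gives for every generalized eigenfunction $\psi$ with eigenvalue $\lambda$
\[
\norm{\chi_x\psi}\le C\norm{\Gamma_\Lambda R_{\omega,\Lambda}(\lambda)\chi_x}\,\norm{\Gamma_\Lambda\psi}\le C\eps^2L^\kappa\norm{T_x^{-1}\psi}.
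\]
So $\W_{\lambda,\omega}(x)\le C\eps^2L^\kappa$. Since $\W_{\lambda,\omega}\le C$ always, we conclude that
\[
\E\,\mathcal C_{I,\omega}(x,y)\le C\bigl(\eps^2L^\kappa+\eps+L^{d+b}\eps^\theta\bigr)\le C\e^{-m|x-y|}.
\]
For bounded $|x-y|$ the estimate is trivial.

Conversely, \eqref{sudec} implies the sub-exponential bound of \cite[Theorem 1]{GK3}, and so $I\subset\CL$ by that theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The proof of \cite[Theorem 1]{GK3} shows, from the generalized eigenfunction expansion, that almost surely
\[
\sup_{|f|\le1}\norm{\chi_xf(H_\omega)P_\omega(I)\chi_0}_2^2\le C\scal x^{2\kappa}\mathcal C_{I,\omega}(x,0).
\]
With \eqref{sudec} and covariance this gives \eqref{dyn}.

By \eqref{sudec}, the sum $\sum_{x,y}\scal y^{-d-1}\e^{m|x-y|/2}\mathcal C_{I,\omega}(x,y)$ has finite expectation, so it is almost surely finite. Interpolating the resulting bound with $\mathcal C_{I,\omega}\le C$ gives
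\[
\mathcal C_{I,\omega}(x,y)\le C_{\omega,\eps}\scal y^\eps\e^{-2m_\eps|x-y|}.
\]
An eigenvalue $\lambda$ is an atom of $\mu_\omega$, and there $\mathbf P_\omega(\lambda)$ is a multiple of the eigenprojection. So the left side of \eqref{as} is at most $\mathcal C_{I,\omega}(x,y)\norm{T_x^{-1}\psi_1}\norm{T_y^{-1}\psi_2}$. Now use $\norm{T_x^{-1}\psi}\le C\scal x^\kappa\norm{T^{-1}\psi}$ and $\scal x\le\sqrt2\scal y\scal{x-y}$.
\end{proof}

\section{Decay of the Fermi projection and of the resolvent}\label{secfermi}

\begin{proof}[Proof of Theorem~\ref{fermi}]
Choose a bounded open interval $I_1\supset\bar I$ with $\bar I_1\subset\CL$. Let $G=(H_\omega+c_0)^{-1}$, with $c_0$ large. For a bounded real $1$-Lipschitz function $\varphi$, the real part of the form of $\e^\varphi H_\omega\e^{-\varphi}$ is bounded below, uniformly in $\varphi$ and $\omega$. So we may assume $\norm{\e^\varphi G\e^{-\varphi}}\le1$. This gives $\norm{\chi_xG^k\chi_y}\le\e^{1-|x-y|}$ for all $k\ge0$.

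Fix $E_0\in I$, let $t_*=(E_0+c_0)^{-1}$, and define
\[
p_r(t)=\sum_{rt_*\le k\le r}\binom rkt^k(1-t)^{r-k}.
\]
The absolute values of the coefficients of $p_r$ add up to at most $3^r$, and $0\le p_r\le1$ on $[0,1]$. By Hoeffding's inequality,
\[
\bigl|p_r\bigl((\lambda+c_0)^{-1}\bigr)-\chi_{]-\infty,E]}(\lambda)\bigr|\le\e^{-cr}\qquad(E\in I,\ \lambda\in\sigma(H_\omega)\setminus I_1).
\]
Therefore
\[
\sup_{E\in I}\norm{\chi_xP_\omega^{(E)}\chi_y}\le3^r\e^{1-|x-y|}+\e^{-cr}+\sup_{|f|\le1}\norm{\chi_xf(H_\omega)P_\omega(I_1)\chi_y}.
\]
Take $r=\lfloor|x-y|/2\rfloor$ and use \eqref{dyn} for $I_1$. This proves \eqref{ferm}. Under the trace bound, $\chi_xP_\omega^{(E)}\chi_y$ has bounded trace norm, so its squared Hilbert--Schmidt norm is at most a constant times its norm.

For \eqref{fm}, take $c$ and $\eta_0$ from Proposition~\ref{key} with $J=\bar I$. Fix $y$ and $z=E+i\eta$, and let $r_*$ be a large constant. Let $r=r(\omega)$ be the least integer $r\ge r_*$ such that
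\begin{itemize}
\item the exceptional event of Proposition~\ref{key} for $\Lambda_{|x-y|}(x)$ does not occur for any $x$ with $|x-y|\ge r$, and
\item $\delta_{\omega,\Lambda_L(y)}(E)\ge\e^{-cL/10}$ for all box sizes $L\ge r$.
\end{itemize}
By the proposition and (W), $\P\{r>t\}\le C\e^{-c't}$ uniformly in $z$ and $y$.

Let $\psi=(H_\omega-z)^{-1}\chi_yg$ with $\norm g=1$. Then $\norm{\chi_x\psi}\le\e^{-c|x-y|}\norm\psi$ whenever $|x-y|\ge r$. With $O=\overline\Lambda_{2r}(y)$, this gives $\norm{\chi_{O^c}\psi}\le\e^{-cr/2}\norm\psi$. Apply Lemma~\ref{local}(b) with a box $\Lambda_L(y)$, $3r\le L\le4r$, to get
\[
\e^{-2cr/5}\norm\psi\le C\bigl(\e^{-cr/2}\norm\psi+1\bigr).
\]
If $r_*$ is large, the first term on the right can be absorbed, so $\norm\psi\le C\e^{cr}$. Hence, for all $x$,
\[
\norm{\chi_x(H_\omega-z)^{-1}\chi_y}\le C\e^{2cr}\e^{-c|x-y|}.
\]
This gives \eqref{fm} for any $s<c'/(2c)$.
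\end{proof}

\end{document}
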